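# Quadratic Resistivity of the Infinite Dimensional Hubbard Model: A Proof at Low Density and at Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paramagnetic Hubbard model in infinite dimensions is shown to have a resistivity $aT^2+O(T^4)$ with $a>0$. The proof covers every interaction $U\neq0$ at sufficiently low filling, and every filling at sufficiently small $|U|$. The impurity problem is treated exactly and no Fermi-liquid property is assumed. We construct the self energy on the real frequency axis and show that it is analytic in a strip whose width does not shrink as $T\to0$. We also obtain the limiting shape of the Drude peak and bound the resistivity above and below by multiples of $U^2T^2/(1+T)$ at all temperatures.

PACS numbers: 71.10.Fd, 71.10.Ay, 72.15.-v

In the Hubbard Hamiltonian on the $d$-dimensional hypercubic lattice,
$$H=-t\sum_{\langle ij\rangle,\sigma}\big(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}\big)+U\sum_in_{i\uparrow}n_{i\downarrow},\tag{1}$$
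only collisions between electrons can relax a current. Landau's theory suggests a resistivity proportional to $T^2$, but this law is hard to derive from (1) at fixed $U$. The constructive theory of two-dimensional Fermi liquids [1] controls imaginary-time correlations. The dc limit requires a lower bound on the scattering rate at real frequencies.

For $d\to\infty$ the self energy is local [2] and is determined by a self-consistent Anderson impurity model [3]. Pruschke, Cox and Jarrell [4] treated this model in the non-crossing approximation. They found a $T^2$ resistivity and conjectured that the doped paramagnet is a Fermi liquid. Their conjecture is supported by order-by-order perturbation theory [5] and by accurate numerical solutions [6,7]. Berthod *et al.* [7] derived the low temperature optical conductivity from an assumed Fermi-liquid self energy. The high temperature regime has been studied by moment expansions [8]. On the mathematical side, solutions have been constructed with a second-order impurity solver [9] and on time contours of finite length [10]. Neither construction gives the resistivity.

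In this letter we prove the $T^2$ law for arbitrary $U$ at low density, and for arbitrary density at weak coupling. In brief, we expand the impurity operators in incoming free fields. The coefficients are vacuum amplitudes, so they do not depend on $T$. We show that they decay exponentially in time for every $U$. This makes the self-consistency loop a contraction and expresses the scattering rate as a sum of positive terms, of which the three-particle term dominates at low energy. The heavy-fermion region near half filling at large $U$ is not covered.

We set $4dt^2=1$, after which $t$ denotes time. Energies are measured from the band centre, so $\mu$ enters only through $f(\omega)=1/(e^{(\omega-\mu)/T}+1)$. Put
$$A_0(\epsilon)=\frac{e^{-\epsilon^2}}{\sqrt\pi},\qquad g_0(t)=e^{-t^2/4},\qquad D(\zeta)=\int\frac{A_0(\epsilon)\,d\epsilon}{\zeta-\epsilon}=-i\int_0^\infty e^{i\zeta t}g_0(t)\,dt .$$
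The equations of the $d=\infty$ model are [3]
$$G(z)=D(z-\Sigma(z)),\qquad \mathcal G^{-1}=G^{-1}+\Sigma,\qquad G=G_{\rm imp}.\tag{2}$$
Here $G_{\rm imp}$ is the exact equilibrium Green function of an impurity with bare propagator $\mathcal G$ and interaction $V=Un_\uparrow n_\downarrow$. We write
$$A_d=-{\rm Im}\,G/\pi,\quad A_b=-{\rm Im}\,\mathcal G/\pi,\quad \gamma=-{\rm Im}\,\Sigma,\quad E(\omega)=\omega-{\rm Re}\,\Sigma(\omega).$$
The filling is $n_e=2\int fA_d$. Vertex corrections drop out [11], and the conductivity is [4]
$$\sigma(\omega)=\sigma_0\int d\omega'\,\frac{f(\omega')-f(\omega'+\omega)}{\omega}\int d\epsilon\,A_0(\epsilon)A(\epsilon,\omega')A(\epsilon,\omega'+\omega),\tag{3}$$
where $A(\epsilon,\omega)=\pi^{-1}\gamma/[(E-\epsilon)^2+\gamma^2]$. We take (2) and (3) as the definition of the model and put $\rho=1/\sigma(0)$.

**Theorem.** *For every real $U\ne0$ there is $n_0(U)\in(0,2]$, with $n_0(U)=2$ for all sufficiently small $|U|$, such that the following holds. For each $0<n_e<n_0(U)$, Eq. (2) has a paramagnetic solution of filling $n_e$ at every $T>0$ with these properties.*

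*(i) $\Sigma$ is analytic and bounded in ${\rm Im}\,z>-\kappa$, with $\kappa>0$ and the bound independent of $T$. As $T\to0$, $\mu\to\mu_0$ and $\Sigma\to\Sigma_0$, and*
$$\gamma(\mu+x)=b\,(x^2+\pi^2T^2)+O(|x|^3+T^3),\qquad b>0.\tag{4}$$

*(ii) With $\epsilon_F=\mu_0-\Sigma_0(\mu_0)$, one has $\sigma_0\rho=aT^2+O(T^4)$, where*
$$a=\frac{24\pi b}{A_0(\epsilon_F)}=\frac{12\pi U^2e^{-2\epsilon_F^2}}{\big|1-UD(\sqrt2\,\epsilon_F)/\sqrt2\big|^2}\,\big[1+O(|U|n_e)\big].\tag{5}$$
*The last error is uniform for bounded $U$.*

*(iii) With $Z^{-1}=1-\Sigma_0'(\mu_0)$ and $\gamma_v=b(v^2+\pi^2)$,*
$$\lim_{T\to0}T^2\sigma(T^2y)=\frac{\sigma_0A_0(\epsilon_F)}{\pi}\int\frac{dv}{4\cosh^2(v/2)}\,\frac{2\gamma_v}{(y/Z)^2+4\gamma_v^2}.\tag{6}$$

*(iv) For all $T>0$,*
$$c\,\frac{U^2T^2}{1+T}\le\sigma_0\rho\le C\,\frac{U^2T^2}{1+T},\tag{7}$$
*where $c,C>0$ depend only on $n_e$ and a bound for $|U|$. The limit of $\sigma_0\rho/T$ as $T\to\infty$ exists. It is asymptotic to $(2\pi)^{3/2}U^2/3$ as $U\to0$.*

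Particle-hole symmetry carries these results over to $2-n_e<n_0(U)$. The form (4) is that of Ref. [5], and its consequences (6) and $a\propto b$ are those of Ref. [7]. The denominator in (5) is Kanamori's ladder [12]. What is new is the proof that the full self-consistent problem obeys these laws, with the stated remainders.

For the proof fix $U_*\ge|U|$. Until the filling is fixed, $c$ and $C$ denote positive constants depending only on $U_*$.

We begin with the lattice half of the loop. For a number $\kappa\in(0,\frac12]$, chosen in Lemma 1, let $w(s)=(1+s)e^{\kappa s}$ on $s\geq0$. Then
$$\int_0^\infty e^{2\kappa s}w^{-2}ds=1,\qquad w^{-2}*w^{-2}\le8w^{-2}.\tag{8}$$
Let $\mathcal A$ consist of the functions $F(z)=F_\infty+\int_0^\infty e^{izs}\check F(s)ds$, with norm $\|F\|=|F_\infty|+\|w\check F\|_2$. By (8) and the Cauchy–Schwarz inequality, $\|F_1F_2\|\le3\|F_1\|\|F_2\|$, and $F$ is analytic and bounded by $\|F\|$ in ${\rm Im}\,z>-\kappa$. Let $\mathfrak h$ be the Hilbert space with $\|\psi\|^2_{\mathfrak h}=\int_0^\infty w^2(|\psi|^2+|\psi'|^2)$. We look for $\Sigma$ in the closed set
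$$\mathcal B=\{\Sigma\in\mathcal A:\ \|\Sigma\|\le r,\ {\rm Im}\,\Sigma\le0\text{ on }\mathbb R\},$$
with $r\le1$ small.

For $\Sigma\in\mathcal B$ define $G$ and $\mathcal G$ by the first two equations in (2), and write $\mathcal G(z)=-i\int_0^\infty e^{izt}g(t)dt$. In the series $G=\sum_j(-\Sigma)^jD^{(j)}/j!$, the time kernel of $D^{(j)}$ has $\mathfrak h$-norm at most $C^{j+1}\sqrt{j!}$. Multiplication by an element of $\mathcal A$ acts boundedly on kernels in $\mathfrak h$. Hence the kernels of $G$ and $\mathcal G=G/(1+\Sigma G)$ are Lipschitz maps $\mathcal B\to\mathfrak h$. Both equal $-i$ at $t=0$, and $g=g_0$ when $\Sigma=0$.

Extend $g$ by $g(-t)=\overline{g(t)}$, so that $g(t)=\int A_be^{-i\omega t}d\omega$. Plancherel's theorem gives, for $A=A_b$ or $A_d$,
$$\int(1+\omega^2)\big(A^2+(\partial_\omega A)^2\big)\le C,\qquad \int f|A|\le C\vartheta,\qquad\int f|A-\tilde A|\le C\vartheta\|\Sigma-\tilde\Sigma\|.\tag{9}$$
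Here a tilde refers to a second element of $\mathcal B$, and
$$\vartheta^2=\int\frac{f^2\,d\omega}{\pi(1+\omega^2)}\le1 .$$
Our small parameter will be $|U|\vartheta$.

We also need a lower bound on $A_b$. The harmonic function $\chi(\zeta)={\rm Im}[1/D(\zeta)-\zeta]$ is nonnegative in the upper half plane by the Cauchy–Schwarz inequality. Its boundary value is $\pi A_0/|D|^2\ge A_0$, so it dominates the Poisson integral of $A_0$. Now $\pi A_b=|\mathcal G|^2\chi(\omega-\Sigma)$, $|\Sigma|\le1$ and $|\mathcal G|\ge c/(1+|\omega|)$. Therefore
$$A_b(\omega)\ge c\,(1+\omega^2)^{-1}e^{-(|\omega|+2)^2}.\tag{10}$$

We turn to the impurity. Its one-particle space is $L^2(A_bd\omega)\otimes\mathbb C^2$ with energy $\omega$, and $d_\sigma$ annihilates the constant function. Let $\tau_0^t$ and $\tau^t$ be the free and interacting Heisenberg evolutions. Put
$$\eta_\sigma(t)=\tau_0^td_\sigma,\qquad X=[d_\uparrow,V]=Ud^\dagger_\downarrow d_\downarrow d_\uparrow,\qquad Y_t=\tau_0^{-t}\tau^t .$$
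With $V(s)=\tau_0^sV$, the Dyson and Duhamel formulae read
$$Y_t(X)=\sum_ki^k\int_{0<s_1<\dots<s_k<t}[V(-s_k),\dots[V(-s_1),X]\dots],\tag{11}$$
$$\tau^td_\uparrow=\eta_\uparrow(t)-i\int_0^tg(s)\,\tau^{t-s}X\,ds.\tag{12}$$
At small coupling, convergence of series like (11) as $t\to\infty$ is due to Botvich and Malyshev [13]. To reach arbitrary $U$ we resum it in an auxiliary Fock space, using the complex translation of Jakšić and Pillet [14].

Let $\phi(\omega)=\pi^{-1/4}e^{-\omega^2/2}$ and let $\delta>0$ be small. On $\mathfrak k=L^2(\mathbb R)\oplus\mathfrak h$ define a semigroup, a vector and a linear functional by
$$S(t)\psi=\big(e^{-i(\omega-i)t}\psi_1,\ \psi_2(\cdot+t)\big),\qquad u=\big(\phi(\omega-i),\ (g-g_0)/\delta\big),$$
$$\ell(\psi)=\int\phi(\omega-i)\psi_1\,d\omega+\delta\,\psi_2(0).$$
The two components of $S(t)$ have norms at most $e^{-t}$ and $e^{-\kappa t}$. A contour shift gives $\ell(S(t)u)=g(t)$ for $t\geq0$.

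Let $\mathcal F$ be the fermionic Fock space over $(\mathfrak k\oplus\bar{\mathfrak k})\otimes\mathbb C^2$, with vacuum $\Omega$ and number operator $N$. Let $\alpha_\sigma^+$ create $u$ and let $\alpha_\sigma$ contract with $\ell$. Let $\beta_\sigma^+,\beta_\sigma$ do the same in the conjugate copy. All these operators are bounded.

At time $-s$ we represent a normal-ordered product of later fields by a wedge product. A field $\eta(-s')$ becomes $S(s-s')u$, and $\eta^\dagger(-s')$ becomes the conjugate vector. The vacuum expectation is then the $\Omega$-component. By Wick's theorem, left multiplication by $\eta^\dagger(-s)$ and $\eta(-s)$ acts as $\beta^+$ and $\alpha^++\beta$. Right multiplication acts as $(\beta^+-\alpha)(-1)^N$ and $\alpha^+(-1)^N$. Thus $i[V(-s),\cdot\,]$ acts as
$$\mathcal V=iU\big[\beta_\uparrow^+\beta_\downarrow^+(\alpha_\downarrow^++\beta_\downarrow)(\alpha_\uparrow^++\beta_\uparrow)-\alpha_\uparrow^+\alpha_\downarrow^+(\beta_\downarrow^+-\alpha_\downarrow)(\beta_\uparrow^+-\alpha_\uparrow)\big].$$
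The terms with four creators cancel, so $\mathcal V\Omega=0$. The remaining terms conserve $N$ or raise it by two. Put $\mathcal L=\mathcal L_0+\mathcal V$, where $\mathcal L_0$ generates the second quantization of $S\oplus\bar S$.

**Lemma 1.** *Drop the summand $\mathfrak h$ from $\mathfrak k$. There is $\kappa\in(0,\frac12]$ such that $\|e^{t\mathcal L}\|\le Ce^{-2\kappa t}$ on $\Omega^\perp$ for all $|U|\le U_*$.*

*Proof.* In the interaction picture $e^{t\mathcal L}$ is a unitary times $e^{-tN}K$, where $K$ is a norm limit of even polynomials in creation and annihilation operators. Such a polynomial $K_M$ involves only a finite-dimensional one-particle subspace $M$. On $\mathcal F(M)\otimes\mathcal F(M^\perp)$, the operator $e^{-tN}K_M$ is a tensor product with second factor $e^{-tN}$. Removing its finite-rank part on the vacuum of $\mathcal F(M^\perp)$ lowers its norm by the factor $e^{-t}$. Hence the essential norm, that is the distance to the compact operators, obeys
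$$\|e^{t\mathcal L}\|_{\rm ess}\le e^{-t}\|e^{t\mathcal L}\|.$$

If the growth bound of a strongly continuous semigroup exceeds its essential growth bound, it is the real part of an eigenvalue which is a pole of the resolvent (Ref. [15], Corollary IV.2.11). So either the semigroup decays exponentially on $\Omega^\perp$, or its resolvent there has a pole $\lambda_0$ with ${\rm Re}\,\lambda_0\ge0$ and no spectrum further right.

The same alternative holds for the generator $\mathcal S=\mathcal L_0-iU\alpha_\uparrow^+\alpha_\downarrow^+\alpha_\downarrow\alpha_\uparrow$ on the Fock space of the $\alpha$ particles alone. We compare $\mathcal S$ with the self-adjoint impurity Hamiltonian $H_\phi$ having $d_\sigma=\int\phi(\omega)c_\sigma(\omega)d\omega$. Wedge products of the functions $q(\omega-i)\phi(\omega-i)$, with $q$ a polynomial, form a total set. Shift the contour in each contraction of the Dyson series. This shows that the bilinear matrix elements of $e^{t\mathcal S}$ between such products equal those of $e^{-itH_\phi}$ between the corresponding products of $q\phi$.

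Now $H_\phi$ has no eigenvector with $k\ge1$ particles. If $H_\phi\psi=E_0\psi$, the pull-through formula gives
$$(H_\phi+\omega-E_0)\,c_\uparrow(\omega)\psi=-\phi(\omega)X\psi$$
for almost every $\omega$. With $m$ the spectral measure of $X\psi$,
$$k\|\psi\|^2\ge\int\|c_\uparrow(\omega)\psi\|^2d\omega\ge\int dm(\lambda)\int\frac{\phi(\omega)^2\,d\omega}{(\lambda+\omega-E_0)^2}.$$
The inner integral is infinite, so $X\psi=0$. Then $V\psi=d_\uparrow^\dagger X\psi=0$, and $\psi$ is an eigenvector of the free Hamiltonian. This is impossible.

It follows that $\varepsilon(\lambda_0+\varepsilon+iH_\phi)^{-1}\to0$ strongly off the vacuum as $\varepsilon\downarrow0$, whenever ${\rm Re}\,\lambda_0\ge0$. This excludes a pole, so $e^{t\mathcal S}$ decays exponentially off the vacuum.

The $N$-conserving part of $\mathcal L$ generates $e^{t\mathcal S}\otimes\overline{e^{t\mathcal S}}$, which therefore decays on $\Omega^\perp$. The lowest nonzero $N$-component of an eigenvector of $\mathcal L$ is an eigenvector of this part, with the same eigenvalue. So $\mathcal L$ has no eigenvalue with ${\rm Re}\,\lambda_0\geq0$ on $\Omega^\perp$, and $e^{t\mathcal L}$ decays there. Exponential decay is stable under small bounded perturbations of the generator. Compactness of $[-U_*,U_*]$ makes the constants uniform. ∎

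Restore the summand $\mathfrak h$. For a nonempty proper subset $I$ of the four fields in $V$, let $V_I$ be $V$ with those fields deleted. Let $B_I$ represent $i$ times the graded commutator with $V_I$. Then $\|B_I\|\le C|U|$ and $B_I\Omega=0$.

**Lemma 2.** *If $\delta$ is small and $\|g-g_0\|_{\mathfrak h}\le\delta^2$, then*
$$\int_0^\infty w(t)^2\|B_Ie^{t\mathcal L}\psi\|^2dt\le CU^2\|\psi\|^2\qquad(\psi\in\mathcal F).$$

*Proof.* If the second components of $u$ and $\ell$ are set to zero, the semigroup is the tensor product of that in Lemma 1 and a free one. It then decays like $e^{-2\kappa t}$ on the invariant subspace $N\ge2$. The second components are a bounded perturbation of size $O(\delta)$, so decay like $e^{-3\kappa t/2}$ persists. This settles $N\ge2$, and $N=0$ is trivial.

For $N=1$,
$$e^{t\mathcal L}\psi=e^{t\mathcal L_0}\psi+\int_0^te^{(t-s)\mathcal L}\mathcal Ve^{s\mathcal L_0}\psi\,ds,$$
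and the integrand has $N\ge3$. Since $B_I$ and $\mathcal V$ annihilate $\Omega$, each of their normal-ordered terms ends in an annihilator. Their action on $e^{s\mathcal L_0}\psi$ is thus bounded by $C|U|\sum|\ell(S(s)\psi)|$, summed over the four copies of $\mathfrak k$. The definition of $\mathfrak h$ gives $\|w\,\ell(S(\cdot)\psi)\|_2\le C\|\psi\|$. Convolution with $e^{-3\kappa t/2}$ preserves this bound. ∎

Choose $r$ so that $\|g-g_0\|_{\mathfrak h}\le\delta^2/2$ on $\mathcal B$. Now normal-order (11). To do so, shift each field by a Grassmann variable, take the vacuum expectation, and replace the Grassmann variables by normal-ordered fields. At finite $t$ the result converges absolutely in operator norm, so we may sum over all vertices without an external field. These sum to $e^{s\mathcal L}$. Since $(\Omega,e^{s\mathcal L}\psi)=(\Omega,\psi)$, we obtain
$$Y_t(X)=\sum_{m\geq0}\sum_{I_0,\dots,I_m}\pm\int_{0<s_1<\dots<s_m<t}\big(\Omega,B_{I_m}e^{(s_m-s_{m-1})\mathcal L}\cdots B_{I_1}e^{s_1\mathcal L}\xi_{I_0}\big)\,{:}\eta^{I_m}(-s_m)\cdots\eta^{I_0}(0){:}\,.\tag{13}$$
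Here $\eta^I$ is the product of the fields in $I$, and $\xi_{I_0}$ represents $X$ with the fields in $I_0$ deleted. The coefficients do not depend on $t$.

Give a coefficient $F$ the norm $\|F\prod_jw(s_j-s_{j-1})\|_2$, with $s_0=0$. By (8) this norm bounds $\int|F|e^{\kappa s_m}$. Up to a factor $3^m$, it also bounds the $w$-weighted $L^2$ norm of the function obtained by integrating $|F|$ over all times but one.

Let $\|k_n\|$ be the sum of the norms of all coefficients with $n$ external fields. Iterating Lemma 2 bounds each norm by $(C|U|)^{m+1}$, and $m\le n\le3m+3$. Thus
$$\|k_n\|\le C^n|U|^{\lceil n/3\rceil},\qquad\|k_n-\tilde k_n\|\le C^n|U|^{\lceil n/3\rceil}\|\Sigma-\tilde\Sigma\|.\tag{14}$$
The second bound is Cauchy's estimate, since Lemma 2 allows $g$ and $\bar g$ to vary independently in a complex ball.

Each monomial has one more $\eta$ than $\eta^\dagger$. In any product of vertices, the creators of the leftmost factor and the annihilators of the rightmost factor are external. Hence $n\ge3$. For $n=3$, $X$ must be leftmost and only the ladder survives. It multiplies $\eta^\dagger_\downarrow\eta_\downarrow\eta_\uparrow$, and its Fourier transform $\Gamma_0$ obeys
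$$\Gamma_0\,[1-U\Pi(\omega_1+\omega_2)]=U,\qquad\Pi(\omega)=-i\int_0^\infty e^{i\omega t}g(t)^2dt.\tag{15}$$
Together with (14), this gives $c|U|\le|\Gamma_0|\le C|U|$.

We now introduce the temperature. Call $f$ *admissible* if $|U|\vartheta\le c_*$, where the small constant $c_*$ depends only on $U_*$. Put
$$g^<(t)=\int fA_be^{-i\omega t}d\omega,\qquad\nu=g^<(0)\le\min(1,C\vartheta).$$
Since $\lceil n/3\rceil\ge(n+3)/4$ for odd $n\ge5$, all the sums below are dominated by geometric series in $C(|U|\nu)^{1/4}$.

The free thermal state is the vacuum $\Omega_f$ of a Fock space of particles and holes, with weights $(1-f)A_b$ and $fA_b$. This vector is cyclic and separating, and the free evolution has absolutely continuous spectrum on its complement. By Gram's inequality, a monomial of degree $n$ in (13), or its adjoint, maps $\Omega_f$ to a vector of norm at most $\nu^{(n-1)/4}$. So $Y_t(X)$ and its adjoint converge on $\Omega_f$ as $t\to\infty$. Being uniformly bounded, they converge strongly. Denote the limit by $Y$. Then (12) gives
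$$Y(d_\uparrow)=\eta_\uparrow(0)-i\int_0^\infty g(s)\,\tau_0^{-s}Y(X)\,ds.\tag{16}$$
The limit extends to products of time translates, and $Y\tau^s=\tau_0^sY$.

Because $V$ is bounded and conserves particle number, the interacting equilibrium state is a $\tau$-invariant vector state in this representation (Ref. [16], Theorem 5.4.4). Hence
$$\langle O\rangle=\lim_{t\to\infty}\langle\tau_0^tY_t(O)\rangle=(\Omega_f,Y(O)\Omega_f).$$
For the last step, approximate the equilibrium vector by $M\Omega_f$ with $M$ in the commutant. Then use that the free evolution converges weakly to the projection on $\Omega_f$.

Next we reorder (13) with respect to $\Omega_f$. We keep $p$ of the $n$ fields and replace the others by their thermal expectation. This expectation is a Gram determinant built from $g^<$, and is bounded by $\nu^{(n-p)/2}$. We obtain $Y(X)=X^{(1)}+X^{(3)}+X^{(5)}$, where the last term collects all $p\ge5$. Terms with different $p$ create orthogonal states.

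The first term multiplies the frequency components of $\eta_\uparrow$ by a function $\mathcal T\in\mathcal A$. The second has an antiparallel-spin amplitude $\Gamma$ and an antisymmetrized parallel-spin amplitude $\Gamma_\parallel$. By (14), both $\Gamma-\Gamma_0$ and $\Gamma_\parallel$ are $O(U^2\nu)$ at all real frequencies. With $W=|\Gamma|^2+\frac12|\Gamma_\parallel|^2$ we have
$$\|\mathcal T\|\le C|U|\nu,\qquad W=|\Gamma_0|^2[1+O(|U|\nu)]\ge cU^2.\tag{17}$$
The exponential weight also bounds the first two derivatives of $W$ by $CU^2$.

To compare two pairs $(\Sigma,f)$ and $(\tilde\Sigma,\tilde f)$, put $\Delta=\sup_t|g^<-\tilde g^<|$ and $\bar\nu=\max(\nu,\tilde\nu)$. Interpolate linearly between the two covariances and apply Gram's inequality to the cofactors. A determinant of order $l$ then changes by at most $l^2\bar\nu^{l-1}\Delta$. Hence
$$\|\mathcal T-\tilde{\mathcal T}\|\le C|U|\big(\bar\nu\|\Sigma-\tilde\Sigma\|+\Delta\big),\qquad\sup|W-\tilde W|\le C\big(\|\Sigma-\tilde\Sigma\|+\Delta\big).\tag{18}$$

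We can now identify the impurity self energy. Put $Q=1+\mathcal G\mathcal T$, which is close to $1$ in $\mathcal A$. By (16), the one-particle part of $Y(d_\uparrow)$ is $Q\eta_\uparrow$. The anticommutator spectral function of the pair $(\eta_\uparrow,Y(d_\uparrow)^\dagger)$ is therefore $A_b\bar Q$.

On the other hand, (12) for both signs of $t$ shows that the retarded and advanced functions $\langle\langle X|d_\uparrow^\dagger\rangle\rangle$ are $G_{\rm imp}/\mathcal G-1$ and its conjugate. Solving (16) for $\eta_\uparrow$, we find that the same spectral function equals
$$-\pi^{-1}\big[{\rm Im}\,G_{\rm imp}-\mathcal G\,{\rm Im}(G_{\rm imp}/\mathcal G)\big]=A_b\,\overline{G_{\rm imp}/\mathcal G}.$$
Since $A_b>0$, we get $G_{\rm imp}=\mathcal GQ$. The impurity self energy is thus $\Phi(\Sigma)=\mathcal T/Q$.

Let $R_3,R_5\ge0$ be the spectral functions of $X^{(3)}$ and $X^{(5)}$. By (16) the impurity spectral function is $|Q|^2A_b+|\mathcal G|^2(R_3+R_5)$. Comparison with Dyson's equation gives
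$$-{\rm Im}\,\Phi(\Sigma)=\frac{\pi(R_3+R_5)}{|Q|^2},\qquad R_3(\omega)=\iint d\omega_1d\omega_2\,W\,P\prod_{i=1}^3A_b(\omega_i).\tag{19}$$
Here $\omega_3=\omega_1+\omega_2-\omega$, $f_i=f(\omega_i)$, and
$$P=(1-f_1)(1-f_2)f_3+f_1f_2(1-f_3).$$

For small $c_*$, Eqs. (17) and (19) show that $\Phi$ maps $\mathcal B$ into itself. By (9) and (18), its Lipschitz constant is at most $C|U|\vartheta\le\frac12$. Its fixed point is the unique solution of (2) in $\mathcal B$. By continuity the construction includes step functions $f$ ($T=0$) and constant $f$ ($T=\infty$). The fixed points satisfy
$$\|\Sigma-\tilde\Sigma\|\le C|U|\int|f-\tilde f|A_b,\qquad A_d\ge|Q|^2A_b\geq A_b/4,\qquad\|\Sigma\|\le C|U|\nu\le 2C|U|n_e.\tag{20}$$

To fix the filling, take $\tilde\mu>\mu$ at the same $T$. Equations (9) and (20) give
$$\tilde n_e-n_e\ge\big(\tfrac12-Cc_*\big)\int(\tilde f-f)A_b,\qquad n_e=2[1+O(|U|\vartheta)]\int fA_0.\tag{21}$$
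So $n_e$ is continuous and strictly increasing in $\mu$, and tends to $0$ as $\mu\to-\infty$.

If $|U|\le c_*$, every $\mu$ is admissible. Then $n_e$ covers $(0,2)$, because (9) makes the tails of $A_d$ uniformly small. Otherwise the admissible $\mu$ form a half line, at whose end $\vartheta=c_*/|U|$. Since $A_0>0$ everywhere, $\int fA_0$ is bounded below there, independently of $T$. This yields $n_0(U)>0$.

From now on $n_e<n_0(U)$ is fixed, and constants may depend on it. Let us show that the thermal corrections to the solution are $O(T^2)$. At fixed $\mu$, the difference between $f$ and the step function is odd about $\mu$. It therefore changes $g^<(t)$ by at most $CT^2(1+|t|)$. The factor $1+|t|$ is absorbed by the weight in (14) if differences are measured in the norm with $\kappa/2$ in place of $\kappa$. We choose $r$ and $c_*$ small enough for $\Phi$ to contract in that norm too.

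Then $\Sigma$, $A_b$, $Q$, $W$ and $n_e$ change by $O(T^2)$ at fixed $\mu$. By (10) and (21), the $T=0$ filling increases at least linearly near $\mu_0$, so $\mu=\mu_0+O(T^2)$. By (18) and (20), the functions $\Sigma$, $A_b$, $Q$ and $W$ change by $O(T^2)$ at fixed filling as well, uniformly in the real frequencies.

The remaining ingredient is a phase-space bound for all higher processes together.

**Lemma 3.** $R_5(\mu+x)\le CU^4\min(1,x^4+T^4)$.

*Proof.* Write $R_5=R^>+R^<$ for the two operator orders. In the time domain, a term with $p$ quasiparticles is a $p\times p$ Gram determinant. By (9), $fA_b$ and $(1-f)A_b$ have bounded variation. Each entry is therefore at most $C(1+s)(1+s')/(1+|t|)$, where $s,s'$ are times in (13).

Expand the determinant along five rows and apply Gram's inequality to the minors. At least $(p-11)/2$ hole vectors remain on each side. Summing with (14) gives
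$$|R^\gtrless(t)|\le\frac{1}{(1+|t|)^5}\Big(\sum_{n\ge5}C^n\|k_n\|\,\nu^{\max(n-11,0)/4}\Big)^2\le\frac{CU^4}{(1+|t|)^5}.$$
In particular $R_5\le CU^4$.

Now let $h=\max(|x|,T)\le1$. Split the Fourier integral at $|t|=1/h$, and expand $e^{ihvt}$ to fourth order in the inner part. This gives
$$R^\gtrless(\mu+hv)=q^\gtrless(v)+O(U^4h^4),\qquad|v|\le1,$$
with polynomials $q^\gtrless$ of degree at most four. Detailed balance holds for each $p$, so $fR^>=(1-f)R^<$. Here $f=1/(e^{\lambda v}+1)$ with $\lambda=h/T\ge1$.

The linear map $(q^>,q^<)\mapsto fq^>-(1-f)q^<\in L^2[-1,1]$ is injective for every $\lambda\in[1,\infty]$ and is continuous in $\lambda$. By compactness its inverse is uniformly bounded. Hence $q^\gtrless=O(U^4h^4)$, and $v=x/h$ gives the claim. ∎

To evaluate $R_3$, put $x_i=\omega_i-\mu$. The Pauli factor is
$$P=\frac{\cosh(x/2T)}{4\prod_i\cosh(x_i/2T)}.$$
It is even under reversal of all energies. Its integral has the standard value $\iint P=(x^2+\pi^2T^2)/2$, and its absolute moments of order $k$ are $O((|x|+T)^{k+2})$. Expand the smooth factor $\pi W\prod A_b/|Q|^2$ in (19) about $x_i=0$, with a second-order remainder. Lemma 3 and the $O(T^2)$ estimates then give
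$$\gamma(\mu+x)=b(x^2+\pi^2T^2)+\gamma_{\rm odd}(x)+O(x^4+T^4),\qquad b=\frac{\pi WA_b^3}{2|Q|^2}.\tag{22}$$
In $b$, all factors are taken at $T=0$ and frequency $\mu_0$. The term $\gamma_{\rm odd}$ is odd in $x$ and is $O(|x|^3+T^3)$. By (10) and (17), $b>0$. This proves (i).

For the resistivity we must also rule out long-lived carriers far from the Fermi level. By (9) there are $L,p_0>0$, independent of $T$, with $f(-L)\ge p_0$ and $1-f(L)\ge p_0$. In particular $|\mu|\le C(1+T)$. Let $\Lambda=[\mu,\mu+T]$ for $T\le1$ and $\Lambda=[0,1]$ otherwise. This interval stays bounded, and $f(1-f)\ge c$ on it.

For $|\omega|\le3L+6$, restrict the integral in (19) to $\omega_1,\omega_2\in\Lambda$, where $P\ge c$. For larger $|\omega|$, restrict it to $\omega_1,\omega_2\in\omega/3+[0,1]$, where $P\ge p_0^3$. With (10) and (17) we find
$$\gamma(\omega)\ge cU^2\min(1,T^2)\,e^{-\omega^2/2}.\tag{23}$$

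Equation (3) gives $\sigma(0)=\sigma_0\int(-f')J$, with $J(\omega)=\int A_0(\epsilon)A(\epsilon,\omega)^2d\epsilon$. As a function of $\epsilon$, $2\pi\gamma A^2$ is a probability density with mean $E$ and variance $\gamma^2$. For $|E|\ge1$, splitting the integral at $|\epsilon-E|=|E|/10$ also gives $J\le A_0(0.9E)/(2\pi\gamma)+C/E^4$. Therefore
$$J=\frac{A_0(E)+O(\gamma^2)}{2\pi\gamma},\qquad J\le\frac{C}{U^2\min(1,T^2)(1+\omega^4)}.\tag{24}$$

By the second estimate, the region $|x|>\sqrt T$ contributes an exponentially small amount as $T\to0$. In the remaining region, (22) and the first estimate give
$$J(\mu+x)=\frac{A_0(\epsilon_F)}{2\pi b(x^2+\pi^2T^2)}\big[1+(\text{odd in }x)+O(x^2+T^2)\big].$$
The odd part integrates to zero, and $\int(-f')(x^2+\pi^2T^2)^{-1}dx=1/(12T^2)$. Thus $\sigma_0\rho=24\pi bT^2/A_0(\epsilon_F)+O(T^4)$.

At $T=0$ we have $\gamma(\mu_0)=0$, so $A_0(\epsilon_F)=|Q|^2A_b$ at $\mu_0$. Consequently
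$$a=12\pi^2A_0(\epsilon_F)^2\,W/|Q|^8.$$
Insert (15) and (17). By (20), $Q=1+O(|U|n_e)$ and $\Pi(2\mu_0)=D(\sqrt2\,\epsilon_F)/\sqrt2+O(|U|n_e)$. Since $|1-U\Pi|\ge c$, this gives (5) and proves (ii).

For (iii), put $\omega=T^2y$, $\omega'=\mu+Tv$ and $\epsilon=E(\omega')+T^2\xi$ in (3). After rescaling, the two spectral functions tend to Lorentzians in $\xi$ of half width $\gamma_v$, with centres $y/Z$ apart. Their overlap is the Lorentzian in (6). By (24) and the Cauchy–Schwarz inequality, the $\epsilon$ integral is $O(T^{-2})$ uniformly in $v$. Dominated convergence gives (6).

The lower bound in (7) follows from (24), since $\int(-f')=1$ and $-f'\le1/(4T)$. For the upper bound, integrate over $\Lambda$ only. There $-f'\ge c/T$ and $J\ge c/\gamma$, while $\gamma\le CU^2\min(1,T^2)$ by (19) and Lemma 3.

Finally, let $T\to\infty$. Then $f$ tends pointwise to $f_\infty=n_e/2$, and $\Sigma$ converges by (20). By (24),
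$$T\sigma(0)/\sigma_0\to f_\infty(1-f_\infty)\int J_{T=\infty}\,d\omega .$$
If now $U\to0$, Eq. (19) gives $\gamma/U^2\to\pi f_\infty(1-f_\infty)e^{-\omega^2/3}/\sqrt{3\pi}$. The bound on $U^2J$ in (24) is uniform in $U$. So $U^2$ times the limit above tends to
$$\frac{\sqrt3}{2\pi^2}\int e^{-2\omega^2/3}d\omega=\frac{3}{(2\pi)^{3/2}}.$$
This proves (iv) and completes the proof of the theorem.

In conclusion, the Fermi-liquid transport conjectured in Ref. [4] holds at every nonzero interaction when the band is nearly empty or nearly full, and at every filling when the interaction is weak. In this region the self energy is analytic at the Fermi level even at $T=0$, and the resistivity has no $T^3$ or $T^4\ln T$ correction. At high temperature it grows linearly, as the expansions of Ref. [8] indicate.

We have not computed $n_0(U)$, which is presumably very small at large $|U|$. The mass enhancement in our region is only $1+O(|U|n_e)$, so the heavy Fermi liquid found in Ref. [4] at $U=4$ and $n_e=0.97$ remains unproved. Uniqueness is shown only within $\mathcal B$, and we do not address the stability of the paramagnet against ordering. Lemma 1 holds for all $U$, and the density is restricted only when (13) is summed in the thermal state. Reaching the doped Mott insulator would require a corresponding decay estimate about the Fermi sea rather than the vacuum.
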